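# Exponentially Convergent Fourier Neural Operators for Multistable Exciton-Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourier neural operators (FNOs) predict the emission of exciton-polariton condensates from the pump profile much faster than direct simulation. The steady states they predict can coexist, appear at thresholds and exchange stability, which puts them outside existing convergence theory. We prove that an FNO converges exponentially through all such bifurcations. For any fixed number of Gaussian spots and any bounded range of powers, a network of fixed width, with $O(\log(1/\varepsilon))$ layers and Fourier cut-off $O(\log(1/\varepsilon))$, returns every isolated steady state and its stability to accuracy $\varepsilon$, for all but a fraction $\varepsilon$ of the pumps. No uniqueness, smallness or nondegeneracy is assumed. The result holds in any finite frequency window, and with no window under an explicit condition on the simulation box. Time stepping, by contrast, can require an integration time of $1/\varepsilon$. We also obtain a mean-square learning error of order $\log^5N_s/N_s$ from $N_s$ training pumps.

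## Introduction

Optically written networks of polariton condensates have been used as transistors and analogue simulators [1, 2]. Designing such a device means finding the condensate that a given pump will sustain. The usual model is a Gross-Pitaevskii equation (GPE) coupled to an exciton reservoir [3]. Its steady states depend on the pump in a singular way: the particle number has a kink at threshold, and the fringes between two spots change parity as the spots move apart [4].

Wang et al. [5] trained an FNO [6] on this task and reported a speed-up of about three orders of magnitude over the split-step Fourier method (SSFM). Their supporting theorem, the SSFM-FNO correspondence, compares one Fourier layer with one time step. It gives no rate of convergence and does not reach the steady state.

Quantitative results are available for other equations. FNOs emulate spectral solvers for Darcy and Navier-Stokes flow [7], and operator networks converge exponentially for linear coercive elliptic problems with analytic data [8]. Approximation bounds are known for dissipative evolutions over a finite time [9–11], and contractions can be unrolled in logarithmic depth [12]. These results concern a unique solution that depends stably on the data. For a general holomorphic map of $d$ parameters, the known network size is $O(\log^{d+1}(1/\varepsilon))$ [13].

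Closer to our setting, weight-tied FNOs are universal for steady states given by fixed-point iterations [14], and weight-tied dynamics can represent set-valued maps [15]. Bifurcating flows have been learned numerically [16], and tame geometry has been used to bound the size of neural classifiers [17]. To our knowledge, no exponential rate has been proved for a neural operator across arbitrary bifurcations.

In this work we prove such a rate for the polariton model, with exponents that do not depend on the number of spots. The main new step is to show that the analytic functions which a narrow FNO computes in logarithmic depth are closed under Weierstrass division. The elimination method of Denef and van den Dries [18], which is known to work for classes with this property [19, 20], then reduces the whole bifurcation diagram to finitely many such computations.

## Results

**Steady-state condensates.** A pump may support several steady states, so we ask the network for a *catalogue*. This lists every isolated steady state with its frequency and stability (see Methods). Stable states come first, in order of brightness. When there is exactly one stable isolated state, the first entry contains its amplitude $|\Psi|$, the quantity learned in [5]. When there is none, the catalogue says so.

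Theorem 1 shows that the catalogue has bounded length and that an FNO computes it to accuracy $\varepsilon$ with the following resources.

| Resource | Bound |
|---|---|
| Channels | $O(1)$ |
| Fourier layers | $O(\log(1/\varepsilon))$ |
| Modes and grid points per direction | $O(\log(1/\varepsilon))$ |
| Parameters | $O(\log^3(1/\varepsilon))$ |
| Magnitude of the weights | $\varepsilon^{-O(1)}$ |
| Fraction of pumps excluded | $\varepsilon$ |

Some pumps must be excluded whenever the number of states or their stability changes within the family, because an FNO is continuous. Both the error and the excluded fraction fall exponentially with the depth.

Theorem 1 treats states and excitations in an arbitrary finite frequency window. A window is needed in general, since a uniform pump above threshold supports plane waves of every momentum. Theorem 2 removes it for spots in a box that is large enough or has a strong enough absorbing frame.

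**S-curve and the cost of time stepping.** Relaxation is slow at the foot of the S-curve. Theorem 3 shows that, already for uniform pumps, more than a fraction $\varepsilon$ of the exact trajectories remain farther than $\varepsilon$ from every steady state until time $1/\varepsilon$. A solver that follows these trajectories with a bounded time step needs at least of order $1/\varepsilon$ steps. A network that spends one layer on each step needs as many layers.

A forward pass of the network in Theorem 1 takes $O(\log^3(1/\varepsilon)\log\log(1/\varepsilon))$ arithmetic operations and activation evaluations. The gap between the two approaches is therefore exponential.

**Learning from data.** Theorem 4 shows that a least-squares fit to $N_s$ random pumps has mean-square error $O(\log^5N_s/N_s)$. The jumps of the target do not spoil this rate, and the number of spots affects only the constant.

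## Discussion

These results replace the qualitative one-step correspondence of [5] by an exponential rate for the steady-state problem itself. The networks do not simulate the relaxation. They read finitely many Fourier coefficients of the pump, solve for the low modes of each state, and recover the high modes by a contraction.

The results have limits. The pumps form a finite-parameter family, as in the numerical dataset of [5]. The constants depend on that family, come from compactness arguments, and may grow quickly with the number of spots. We prove that suitable weights exist and that an exact least-squares minimiser generalises. We do not analyse gradient training, and we report no simulations. The lower bound for time stepping is proved for uniform pumps only. Finally, when several stable states coexist, the catalogue does not say which one a given noise seed selects.

In summary, thresholds and multistability do not prevent exponential convergence of FNOs for polariton condensates.

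## Methods

**Gross-Pitaevskii equation.** We use a periodic box and units in which the box is $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\hbar=2m=1$. The model [3, 5] is

$$i\partial_t\Psi=\Big[-\Delta+\alpha|\Psi|^2+G\Big(\mathcal N+\frac{\eta P}{\Gamma}\Big)+\frac i2(R\mathcal N-\gamma)\Big]\Psi,\tag{1}$$

$$\partial_t\mathcal N=P-(\Gamma+R|\Psi|^2)\mathcal N.\tag{2}$$

Here $\alpha,G,\eta\ge0$ and $R,\Gamma>0$. The loss $\gamma$ is a positive trigonometric polynomial, so it may be constant or include an absorbing frame.

A *steady state* is a solution $\Psi=e^{-i\mu t}\psi(x)$, $\mathcal N=n(x)$, with $\psi\in H^2$ and $\mu$ real. Thus

$$\mu\psi=\Big(-\Delta+\alpha\rho+V+\frac i2g\Big)\psi,\tag{3}$$

where

$$\rho=|\psi|^2,\qquad n=\frac{P}{\Gamma+R\rho},\qquad V=G\Big(n+\frac{\eta P}\Gamma\Big),\qquad g=Rn-\gamma .$$

We identify states that differ by a constant phase, and assign $\mu=0$ to the vacuum $\psi=0$.

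Put $H=-\Delta-\mu+2\alpha\rho+V$. A *Bogoliubov mode* with growth factor $e^{\lambda t}$ is a nonzero solution of

$$\begin{aligned}
i\lambda u&=(H+\tfrac i2g)u+\alpha\psi^2v+(G+\tfrac i2R)\psi\xi,\\
-i\lambda v&=(H-\tfrac i2g)v+\alpha\bar\psi^2u+(G-\tfrac i2R)\bar\psi\xi,\\
(\lambda+\Gamma+R\rho)\xi&=-Rn(\bar\psi u+\psi v).
\end{aligned}\tag{4}$$

Given a window $\Omega\in(0,\infty]$, we consider only states with $|\mu|\le\Omega$ and modes with $|\lambda|\le\Omega$. A state is *stable* if none of these modes has $\operatorname{Re}\lambda>0$. It is *isolated* if it is not an $L^2$ limit of other such states of the same pump.

A *catalogue of length $J$* has $J$ slots. Each isolated state fills one slot with an occupation flag, a stability flag, $\mu$, $\psi$ and $|\psi|$. Empty slots are zero. One further flag records whether non-isolated states exist.

Stable states precede unstable ones. Each group is sorted in decreasing lexicographic order of the cosine and sine coefficients of $\rho$, beginning with its mean. Phases and remaining ties are arbitrary and do not affect the list of amplitudes.

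**Pump configurations.** Let $\theta$ range over a closed bounded box $\Theta$. We allow two families.

(a) Periodised Gaussian spots with powers $p_i\ge0$, centres $c_i$ and widths $\sigma_i>0$:

$$P_\theta(x)=\sum_{i=1}^{N_G}p_i\sum_{l\in\mathbb Z^2}\exp\Big(-\frac{|x-c_i-2\pi l|^2}{2\sigma_i^2}\Big).$$

(b) Band-limited pumps $P_\theta=|E_\theta|^2$, where $\theta$ lists the coefficients of a trigonometric polynomial $E_\theta$ of fixed degree.

Pumps are drawn from a distribution $\nu$ on $\Theta$. It may be any finite mixture of distributions with bounded densities on affine slices of $\Theta$. This covers random positions combined with finitely many power levels, as in [5].

**Fourier Neural Operators.** An FNO consists of a pointwise linear lifting, layers

$$v\longmapsto\operatorname{gelu}\big(Wv+\mathcal F^{-1}(\mathcal R\cdot\mathcal Fv)+B\big),$$

and a pointwise linear projection. The activation is $\operatorname{gelu}(t)=\frac t2(1+\operatorname{erf}(t/\sqrt2))$, as in [5]. The matrices $\mathcal R(\mathbf k)$ vanish for $|\mathbf k|_\infty>K$. The biases $B$ are trigonometric polynomials of degree at most one and serve as the positional encoding. The only input is the function $P_\theta$.

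**Theorem 1 (Exponential convergence across bifurcations).** *Fix the coefficients of (1)–(2), a pump family, a distribution $\nu$ and a window $\Omega<\infty$. There are constants $J$ and $C$ with the following properties.*

1. *No pump in the family has more than $J$ isolated steady states.*
2. *For each $0<\varepsilon\le1/10$ there is an FNO with at most $C$ channels, with depth and cut-off at most $C\log(1/\varepsilon)$, and with weights bounded by $\varepsilon^{-C}$, such that the following holds with $\nu$-probability at least $1-\varepsilon$. Its output on $P_\theta$ is within $\varepsilon$ of a catalogue of $P_\theta$, in every entry and at every point.*
3. *The same holds at the grid points when the FNO is evaluated by discrete Fourier transforms on any $M\times M$ grid with $M\ge C\log(1/\varepsilon)$.*

**Theorem 2 (Removal of the window).** *Suppose that every pump in the family satisfies*

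$$\int\max_{x_2}\Big(\frac{2RP}\Gamma-\gamma\Big)dx_1<0,\qquad\int\max_{x_1}\Big(\frac{2RP}\Gamma-\gamma\Big)dx_2<0.\tag{5}$$

*Then the frequencies $\mu$ of all steady states, and the exponents $\lambda$ of all their modes with $\operatorname{Re}\lambda\ge0$, are uniformly bounded. Hence Theorem 1 holds with $\Omega=\infty$.*

For example, let $\gamma=\gamma_0+a(x_1)+a(x_2)$, where the absorber $a\ge0$ has mean $\bar a$, and let the box have side $\ell\ge4\max_i\sigma_i$. Spot $i$ contributes at most $2.002\sqrt{2\pi}\,Rp_i\sigma_i/\Gamma$ to each integral. So (5) holds whenever

$$(\gamma_0+\bar a)\,\ell\ \ge\ \frac{6R}{\Gamma}\sum_ip_i\sigma_i .$$

**Theorem 3 (Critical slowing down).** *Let $\gamma$ be constant and $P=E^2$, with $E$ uniformly distributed on $[0,E_{\max}]$ and $E_{\max}^2>\gamma\Gamma/R$. Start (1)–(2) from a fixed constant $\Psi_0\neq0$ and a constant $\mathcal N_0\in[0,P/\Gamma]$. For all small $\varepsilon$, with probability greater than $\varepsilon$, the vacuum is the only steady state and yet $|\Psi(t)|>\varepsilon$ for all $t\le1/\varepsilon$.*

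**Theorem 4 (Learning rate).** *Let $A_\theta$ be the list of amplitudes in the catalogue, or any fixed part of that list. Take the architecture and weight bound of Theorem 1 with $\varepsilon=1/N_s$, where $N_s\ge10$. Clip the outputs to a fixed interval containing all amplitudes. Let $\widehat{\mathcal G}$ minimise the squared $L^2$ error on $N_s$ independent samples $(P_\theta,A_\theta)$. Then, with probability at least $1-\beta$,*

$$\int\|\widehat{\mathcal G}(P_\theta)-A_\theta\|_{L^2}^2\,d\nu(\theta)\le C\,\frac{\log^5N_s+\log(1/\beta)}{N_s}.$$

*Proofs.* See the Supplementary Information.

# Supplementary Information

Constants may depend on the data fixed in Theorem 1. They never depend on $\varepsilon$ or on the number $k$ of bits of precision.

## S1 Quoted results

We use the Tarski-Seidenberg theorem, semialgebraic choice, and the following facts. "Subanalytic" always means globally subanalytic. This class contains semialgebraic maps and analytic maps restricted to compact boxes, and it is closed under composition.

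**(F1)** The fibres of a subanalytic family have a uniformly bounded number of connected components [21].

**(F2)** If $h$ is subanalytic on a bounded subset of $\mathbb R^d$, then $\operatorname{vol}\{0<|h|<\delta\}\le C\delta^c$ for some $c>0$.

Indeed, $h$ is continuous and has locally constant sign off a compact subanalytic set $\Sigma$ of dimension less than $d$. The Łojasiewicz inequality bounds its nonzero values below by a multiple of a power of $\operatorname{dist}(\cdot,\Sigma)$ [21]. The $r$-neighbourhood of $\Sigma$ has volume $O(r)$ [22].

**(F3)** On a compact subset of their common domain, the common zeros of a family of holomorphic functions are those of a finite subfamily [23].

**(F4)** Smooth solutions of analytic elliptic systems are analytic [24].

## S2 Fast analytic functions

Let $\mathbb A_\tau$ be the Banach algebra of functions on $\mathbb T^2$ with norm

$$\|v\|_\tau=\sum_{\mathbf k}e^{\tau|\mathbf k|_\infty}|\hat v(\mathbf k)|.$$

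Write $\mathbb A=\mathbb A_0$. Its norm dominates the supremum norm. Let $\Pi_K$ be the projection onto $|\mathbf k|_\infty\le K$.

A *program* is a list of instructions, without branching, acting on registers that hold trigonometric polynomials. Its inputs are complex numbers, loaded as constant fields. Each instruction overwrites a register with one of the following:

- a real constant, $\cos x_j$ or $\sin x_j$;
- the sum or product of two registers;
- a register transformed by a finitely supported Fourier multiplier whose symbol is real, even and bounded by one.

**Definition.** A holomorphic germ at a point of $\mathbb R^d$, with values in $\mathbb C$ or $\mathbb A$, is *fast* if there are a complex neighbourhood and a constant $C$ with the following property. For each $k\ge1$, a program with at most $C$ registers and $Ck$ instructions approximates the germ within $2^{-k}$ in $\mathbb A$ throughout that neighbourhood. All register contents have norm at most $C$ there, and all degrees and multiplier cut-offs are at most $Ck$.

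A program for a scalar function ends by taking a spatial mean, so its output is exactly constant. Fast germs are real at real points. Let $\mathcal W_d$ be the ring of scalar fast germs at $0\in\mathbb R^d$.

**Lemma S1 (Closure).**

(a) *Real polynomials and real-analytic germs of one variable are fast. Compositions of fast germs are fast.*

(b) *Let $f(y,t)$ be a scalar fast germ at the origin, and let $p_a(t)=t^m+\sum_{j<m}a_jt^j$. In the division*

$$f(y,t)=Q(y,a,t)\,p_a(t)+\sum_{j<m}r_j(y,a)t^j,\tag{S1}$$

*the germs $Q$ and $r_j$ are fast. Partial derivatives of $f$ are fast.*

(c) *If $F(y,z)$ is fast and $\partial_zF$ is invertible at a real zero, the implicit function $z(y)$ is fast.*

(d) *Weierstrass preparation and division hold in $\mathcal W_d$, and $\mathcal W_d$ is a Noetherian local ring.*

*Proof.* (a) Polynomials are computed exactly. For a germ of one variable, rescale so that its Taylor coefficients are bounded and the variable has modulus at most $1/2$. Horner's rule with $k+O(1)$ terms then has bounded registers. For a composition, run the programs in succession at precision $k+O(1)$ on a smaller neighbourhood.

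(b) Each register in a program for $f$ is a polynomial in $t$. Replace it by the $m$ coefficients of its remainder modulo $p_a$. Taking remainders respects sums and products and commutes with Fourier multipliers. Since $p_a$ is monic, each instruction becomes a bounded number of instructions with inputs $(y,a)$.

Fix a small $r>0$ and take $a$ so small that the roots of $p_a$ lie in $|t|<r/2$. The remainder of a holomorphic $h$ is

$$\frac1{2\pi i}\oint_{|\zeta|=r}\frac{h(\zeta)}{p_a(\zeta)}\,\frac{p_a(\zeta)-p_a(t)}{\zeta-t}\,d\zeta .$$

Its coefficients are therefore bounded by $C\sup_{|\zeta|=r}\|h(\zeta)\|$. Applying this to the registers and to the approximation error shows that the $r_j$ are fast.

The value $Q(y,a,w)$ is the coefficient of $t^m$ in the remainder of $f$ modulo $p_a(t)(t-w)$. The value $\partial_tf(y,w)$ is the coefficient of $t$ in the remainder modulo $(t-w)^2$. So both are fast.

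(c) We use Newton's method with precision doubling, as in [25]. The map $z\mapsto z-(\partial_zF)^{-1}F$ is fast in $(y,z)$ by (a) and (b). If step $j$ is evaluated at precision $k_j$, the errors $e_j=|z_j-z(y)|$ satisfy

$$e_{j+1}\le Ae_j^2+2^{-k_j}.$$

Enlarge $A$ so that this estimate and the programs are valid for $e_j\le1/A$. Start at the base value of $z$, and shrink the neighbourhood of $y$ until $Ae_0\le1/4$. With $k_j=2^{j+1}+\lceil\log_2(4A)\rceil$, induction gives $Ae_j\le2^{-1-2^j}$. Thus $\log_2k+O(1)$ steps suffice. They reuse the same registers, and their total length is $O(\sum_jk_j)=O(k)$.

(d) We follow the classical route through generic division [26]. Suppose $f(0,t)$ vanishes to order exactly $m$. In (S1), $r(0,0)=0$ and $Q(0,0,0)\ne0$. Differentiating in $a_l$ gives

$$\sum_{j<m}\frac{\partial r_j}{\partial a_l}(0,0)\,t^j\equiv-Q(0,0,t)\,t^l\pmod{t^m}.$$

So $\partial r/\partial a$ is triangular and invertible. By (c), the equation $r(y,a)=0$ has a fast solution $a(y)$. Then $f$ is a fast unit times $p_{a(y)}$, which is Weierstrass preparation. Division by $f$ follows from (b) with $a=a(y)$.

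The ring is local because reciprocals of nonvanishing fast germs are fast. After a linear change of variables, any nonzero ideal contains a germ $f$ with $f(0,t)\not\equiv0$. By division, $\mathcal W_d/(f)$ is a finitely generated $\mathcal W_{d-1}$-module. Induction from $\mathcal W_0=\mathbb R$ shows that $\mathcal W_d$ is Noetherian. ∎

**Lemma S2 (Finite splitting).** *Every nonzero scalar fast germ at the origin is a finite sum*

$$f(y,z)=\sum_ia_i(y)\,b_i(y,z),$$

*where $a_i$ and $b_i$ are fast and the germs $b_i(0,\cdot)$ are linearly independent.*

*Proof.* Write $f=\sum_\beta f_\beta(y)z^\beta$. The coefficients $f_\beta$ are fast by Lemma S1. Among them choose a minimal finite set $a_i=f_{\beta_i}$ generating the same ideal as all of them. Let $I$ be the ideal that the $a_i$ generate in the fast germs of $(y,z)$.

Repeated division by the coordinates of $z$ shows that $f\in I+(z)^l$ for every $l$. Krull's intersection theorem gives $f\in I$, so $f=\sum_ia_ib_i$.

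Comparing coefficients of $z^{\beta_j}$ gives $\sum_ia_i\,(b_{i,\beta_j}-\delta_{ij})=0$. If a coefficient in this relation were a unit, one generator would be redundant. Hence $b_{i,\beta_j}(0)=\delta_{ij}$, which proves independence. ∎

## S3 Selection of solutions

A *gate* is either a bounded semialgebraic map, or a scalar fast function restricted to a closed box inside the neighbourhood where its programs work, and set to zero elsewhere. A *term* is a finite circuit of gates. Terms are subanalytic.

A bounded set is *basic* if, near each point of the ambient space, it is given by a finite Boolean combination of sign conditions on fast functions. A bounded set is *tame* if its indicator is a term. Basic sets are tame, by a finite cover of their closure.

The next proof adapts the elimination argument of [18] to fast functions.

**Lemma S3 (Selection).** *For every tame $A\subset\mathbb R^d\times\mathbb R^q$ there is a term $\mathsf t$ such that $(y,\mathsf t(y))\in A$ whenever the fibre $A_y$ is nonempty. Consequently, a bounded set defined from tame sets by Boolean operations and quantifiers over bounded boxes is tame.*

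*Proof.* First let $A$ be basic. We use induction on $q$, for all $d$ at once. The case $q=0$ is trivial.

It suffices to find finitely many candidate terms such that, for each $y$ with nonempty fibre, one of them works. The indicator of $A$ then picks a successful candidate. By compactness we may therefore replace $A$ by $A\cap(X\times B)$, where $X\times B$ is an arbitrarily small box around a given point. Take that point to be the origin.

Near the origin, $A$ is described by the signs of nonzero fast germs $f_1,\dots,f_l$. By Lemma S2, $f_j=a_j(y)\cdot b_j(y,z)$ with vectors $a_j$ and $b_j$. Treat separately each possible set of indices $j$ with $a_j(y)\neq0$. For the other indices, $f_j(y,\cdot)$ vanishes identically. For these indices, $f_j$ has the sign of

$$\tilde f_j(y,v,z)=v_j\cdot b_j(y,z)\qquad\text{at}\qquad v_j=a_j(y)/|a_j(y)|.$$

The vector $v=v(y)$ is a term with values in a compact product of spheres.

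Fix $v^0$ in that product. By linear independence, no $\tilde f_j(0,v^0,\cdot)$ vanishes identically. After a linear change of $z=(z',z_q)$, none vanishes identically on the $z_q$ axis. By Lemma S1(d), near $(0,v^0,0)$ each $\tilde f_j$ is a unit of constant sign times a monic polynomial in $z_q$, with coefficients fast in $(y,v,z')$.

Cover the product of spheres by finitely many closed boxes $V$ on which such factorisations hold. Shrink $X$ and $B$ so that each factorisation holds on a neighbourhood of $X\times V\times B$.

On this set, the required sign conditions and the condition $z\in B$ are semialgebraic in $z_q$, $z'$ and the polynomial coefficients. By Tarski-Seidenberg, the set $A'$ of $(y,v,z')$ for which a suitable $z_q$ exists is basic. By semialgebraic choice, such a $z_q$ is a term in $(y,v,z')$. The induction hypothesis for $A'$ supplies $z'$ as a term in $(y,v)$. Substituting $v=v(y)$ and undoing the linear change gives the candidates.

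Now let $A$ be tame. Adjoin the values of all gates in its indicator as new variables. The equations for these values, with the final value set to one, define a basic set. Apply the basic case to select $z$ together with the new variables.

Finally, the projection of $A$ has indicator $1_A(y,\mathsf t(y))$, which is a term. Unions, intersections, products and complements within boxes clearly preserve tameness. ∎

## S4 Reduction of the condensate equations

**The pumps are fast.** In both families, $\theta\mapsto P_\theta$ is locally holomorphic into every $\mathbb A_\tau$. Family (b) is polynomial, hence fast.

In family (a), Poisson summation writes each spot as a product of two factors

$$\frac{\sigma}{\sqrt{2\pi}}\Big(1+2\sum_{j\ge1}q^{j^2}\cos j(x-c)\Big),\qquad q=e^{-\sigma^2/2}.$$

Treat $q$, $\cos c$ and $\sin c$ as inputs; each is fast by Lemma S1(a). The vectors $e_j=q^{j^2}(\cos j(x-c),\sin j(x-c))$ satisfy $e_{j+1}=q^{2j+1}\mathsf Re_j$, where $\mathsf R$ is rotation by $x-c$. This recurrence uses a bounded number of registers. For nearby complex inputs, $\|e_j\|_0\le C^j|q|^{j^2}$ with $|q|$ bounded away from one. So the registers are bounded and $O(k)$ terms suffice.

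**A compact solution set.** Put $s=(\theta,\mu,\operatorname{Re}\lambda,\operatorname{Im}\lambda)$, and let $U$ collect the six real components of $(\psi,u,v)$. After eliminating $n$ and $\xi$, equations (3)–(4) take the form

$$(1-\Delta)U=\frac{f(U,s)}{D(U,s)},\qquad D=(\Gamma+R\rho)\,|\lambda+\Gamma+R\rho|^2.\tag{S2}$$

Here $f$ and $D$ are polynomials in $U,\mu,\operatorname{Re}\lambda,\operatorname{Im}\lambda,P_\theta$ and $\gamma$. For real $U$ and $\operatorname{Re}\lambda\ge0$ we have $D\ge\Gamma^3$.

Let $\mathcal S$ be the set of real solutions $(s,U)$ with

$$\theta\in\Theta,\quad|\mu|\le\Omega,\quad|\lambda|\le\Omega,\quad\operatorname{Re}\lambda\ge0,\quad\|u\|_{L^2}^2+\|v\|_{L^2}^2\le1.\tag{S3}$$

We allow $u=v=0$. Testing (3) against $\bar\psi$ gives

$$\int\gamma\rho=\int Rn\rho\le\int P,\qquad\|\nabla\psi\|_{L^2}^2\le\mu\|\psi\|_{L^2}^2.\tag{S4}$$

Since $H^1\subset L^6$, equation (3) then bounds $\psi$ in $H^2$. Equation (4) bounds $u$ and $v$ in $H^2$. The embedding $H^2\subset\mathbb A$ is compact and the conditions are closed, so $\mathcal S$ is compact when $U$ carries the norm of $\mathbb A^6$.

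**Lemma S4 (Fast Lyapunov-Schmidt reduction).** *For some $K_0$, the map $(s,U)\mapsto(s,z)$ with $z=\Pi_{K_0}U$ is a homeomorphism from $\mathcal S$ onto a compact basic set $Z$. Its inverse is locally the restriction of a fast map.*

*Proof.* Put $S=(1-\Delta)^{-1}(I-\Pi_{K_0})$. Its norm is at most $K_0^{-2}$ on $L^2$ and on every $\mathbb A_\tau$.

By Wiener's lemma and compactness, the matrix $\mathsf M=\partial_U(f/D)$ is bounded in $\mathbb A$ on $\mathcal S$. Also, $f/D$ is uniformly Lipschitz in $U$ on a real ball containing all values of the solutions. Choose $K_0^2$ larger than four times both bounds.

Two solutions with the same $(s,z)$ satisfy

$$U-U'=S\big[(f/D)(U)-(f/D)(U')\big],$$

so $\|U-U'\|_{L^2}\le\frac14\|U-U'\|_{L^2}$. The map is therefore injective, and compactness makes it a homeomorphism.

Fix a point $(s_0,U_0)\in\mathcal S$, and put $r_0=1/D(U_0,s_0)$. For $(s,z)$ near its image, define

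$$\Phi(U,r)=\big(z+S[f(U,s)r^+],\ r^+\big),\qquad r^+=r\,\big(2-D(U,s)r\big).$$

This map is polynomial in $(U,r)$. At the base point it fixes $(U_0,r_0)$, and its derivative there is

$$(\delta U,\delta r)\longmapsto\big(S[\mathsf M\,\delta U],\ -r_0^2\,\partial_UD\,\delta U\big).$$

In the norm $\|\delta U\|_0+\kappa\|\delta r\|_0$, with $\kappa$ small, the derivative has norm at most $3/8$. Hence $\Phi$ is $\frac12$-Lipschitz on a fixed ball about $(U_0,r_0)$, for all nearby complex $(s,z)$.

By elliptic regularity and (F4), $U_0$ and $r_0$ lie in $\mathbb A_\tau$ for small $\tau>0$. The $\mathbb A_\tau$ norms of the coefficients above tend to their $\mathbb A$ norms as $\tau\to0$. So the derivative also has norm less than one on $\mathbb A_\tau^7$ for some $\tau>0$. The implicit function theorem gives a holomorphic fixed point $X_*(s,z)\in\mathbb A_\tau^7$. It is the only fixed point in the ball.

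To compute it, start from a fixed real trigonometric polynomial close to $(U_0,r_0)$ and iterate $X_{j+1}=\Pi_K\tilde\Phi(X_j)$. Here $\tilde\Phi$ uses a stored $2^{-k}$ approximation of $P_\theta$. In the weighted norm,

$$\|X_{j+1}-X_*\|\le\tfrac12\|X_j-X_*\|+Ce^{-\tau K}+C2^{-k}.$$

On a small neighbourhood, and for large $k$ and $K$, the iterates stay in the ball. Taking $K=O(k)$ and $k$ iterations gives error $O(2^{-k})$. Thus $X_*=(U_*,r_*)$ is fast.

Since $r_*$ is close to the invertible element $r_0$, the fixed-point equation forces $r_*=1/D$. Hence $U_*$ solves (S2) exactly when

$$F(s,z):=(1-\Delta)z-\Pi_{K_0}[f(U_*,s)r_*]=0 .$$

The finitely many coordinates of $F$ are fast. By the homeomorphism, every nearby point of $Z$ comes from a solution in the ball, and that solution must be $U_*$. So $Z$ is locally given by $F=0$ and (S3), which are sign conditions on fast functions. ∎

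No invertibility of $\partial_zF$ has been used. All bifurcations are contained in the equation $F=0$.

**Lemma S5 (The catalogue is given by terms).** *The number of isolated states is at most some $J$. There is a finite list $y(\theta)$ of Fourier coefficients of $P_\theta$, and there are terms in $y$ that return:*

- *a parameter $\theta'\in\Theta$ with $P_{\theta'}=P_\theta$;*
- *all flags and frequencies of a catalogue;*
- *the low modes $\Pi_{K_0}\psi_j$ of its states.*

*Proof.* Let $Y\subset Z$ be the part where $\lambda=0$ and $u=v=0$, and where $\mu=0$ if $\psi=0$. It is tame, and its fibre $Y_\theta$ parametrises the steady wavefunctions of $P_\theta$.

By Lemma S4, the real and imaginary parts of $L^2$ inner products of solutions are locally fast functions on $Z\times Z$. Their graphs are basic. Therefore the squared distance modulo phase,

$$\operatorname{d}(\psi,\psi')^2=\|\psi\|_{L^2}^2+\|\psi'\|_{L^2}^2-2|\langle\psi,\psi'\rangle|,$$

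has a tame graph.

A state is isolated exactly when, for some $\delta\in(0,1)$, every state of the same pump has distance $0$ or at least $\delta$ from it. It is unstable exactly when some point of $Z$ has the same $(\theta,\mu,\psi)$, with $\operatorname{Re}\lambda>0$ and $(u,v)\neq0$. By Lemma S3, both conditions are tame. So is the existence of a non-isolated state.

The phase orbit of an isolated state is connected, and is open and closed in $Y_\theta$. It is thus a connected component, and (F1) gives the bound $J$.

Apply (F3) to the differences of Fourier coefficients of $\rho$ and $\rho'$, on finitely many charts covering $Z\times Z$. It shows that finitely many coefficients decide whether $\rho=\rho'$. The lexicographic order is then decided by a fixed initial segment of coefficients, so the catalogue order is tame.

Lemma S3 now selects a highest-ranked isolated state as a term in $\theta$. It next selects a highest-ranked one at nonzero distance from those already chosen, and so on. After $J$ rounds the catalogue is complete. Its flags are indicators of tame sets.

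Finally, apply (F3) on $\Theta\times\Theta$ to the Fourier coefficients of $P_\theta-P_{\theta'}$. A finite list $y(\theta)$ of them determines the pump. The set $\{(y(\theta),\theta):\theta\in\Theta\}$ is basic, so Lemma S3 gives $\theta'$ as a term in $y$. Compose the preceding terms with it. ∎

## S5 Proof of Theorem 1

Part 1 is contained in Lemma S5. Call an FNO a *$k$-network* if it has $O(1)$ channels, depth and cut-off $O(k)$, and weights bounded by $2^{O(k)}$.

**Step 1: programs.** As in [7], we obtain products from finite differences of the activation. We have

$$\operatorname{gelu}(v)-\operatorname{gelu}(-v)=v,$$

$$\sqrt{\frac\pi2}\;\frac{\operatorname{gelu}(hv)+\operatorname{gelu}(-hv)}{h^2}=v^2+O(h^2).$$

Since gelu is entire, the second formula holds in the norm of $\mathbb A$, uniformly on bounded sets.

The first formula carries registers through a layer and performs linear instructions exactly. The second performs products, by $4vw=(v+w)^2-(v-w)^2$. Each linear read-out is absorbed into the next layer.

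On bounded registers, an instruction multiplies existing errors by at most a constant and adds $O(h^2)$. After $O(k)$ instructions the error is $2^{O(k)}h^2$. Choosing $h=2^{-Ck}$ with $C$ large shows that a $k$-network evaluates any fast function within $2^{-k}$. Pointwise operations on constant fields and spatial means give exactly constant fields.

**Step 2: terms.** Call a bounded subanalytic function $y(\theta)$ *accessible* if, for every $k$, some $k$-network maps $P_\theta$ to a constant field within $2^{-k}$ of $y(\theta)$, with probability at least $1-2^{-k}$.

Fourier coefficients of the pump are accessible, because they are means of its products with fixed trigonometric polynomials. We claim that gates preserve accessibility.

Let $\phi$ be a scalar semialgebraic gate, rescaled to take values in $[0,1]$. Whether $\phi(y)>t$ is determined by the signs of finitely many polynomials $q_i(y,t)$. Call $(\theta,t)$ *bad* if $0<|q_i(y(\theta),t)|<\delta$ for some $i$. Apply (F2) on each slice carrying $\nu$. The bad set in $\Theta\times[-1,1]$ has measure at most $C\delta^c$ for $\nu\times dt$.

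Average over a shift $t_0\in(-2^{-k},0)$. For some shift,

$$\sum_{j=0}^{2^k-1}\nu\{\theta:(\theta,t_0+j2^{-k})\text{ is bad}\}\le C2^k\delta^c.$$

Choose $\delta=2^{-O(k)}$ so that the right side is at most $2^{-k}$, and discard these $\theta$.

Now perform bisection. Start from $t=t_0$ and, for $j=1,\dots,k$, add $2^{-j}$ to $t$ if $\phi(y)>t+2^{-j}$. All tested points lie on the shifted grid, and the final $t$ is within $2^{1-k}$ of $\phi(y)$.

At each test, every $q_i$ is zero or has modulus at least $\delta$. Its sign can thus be recovered from any approximation with error at most $\delta/4$, by applying the ramp

$$w\longmapsto\frac4\delta\Big[\big(w-\tfrac\delta4\big)_+-\big(w-\tfrac\delta2\big)_+\Big]$$

to the approximation and to its negative. The outcome of the test is a fixed polynomial in the resulting bits.

The inequality $|\operatorname{gelu}(\Lambda w)/\Lambda-w_+|\le1/\Lambda$ holds for all real $w$. Together with Step 1, it implements each test in $O(1)$ layers, with weights $2^{O(k)}$ and output error at most $c_1\delta$. Here $c_1>0$ is a constant as small as we wish.

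These errors are not amplified by later tests, because the ramps are flat at the arguments that occur. The error in $t$ stays below $\sum_j2^{-j}c_1\delta\le c_1\delta$. If $y$ is also computed within $c_1\delta$, every $q_i$ is obtained within $\delta/4$, as required. That accuracy for $y$ needs only $O(k)$ bits. After replacing $k$ by $k+O(1)$, we conclude that $\phi\circ y$ is accessible.

For a fast gate on a box, first compute the indicator of the box and the nearest point of the box. Both are semialgebraic gates. Apply Step 1 at that nearest point and multiply by the indicator. This proves the claim.

A term has a fixed number of gates. Hence all outputs of Lemma S5 are accessible.

**Step 3: wavefunctions.** Cover $Z$ by finitely many closed boxes lying in the fast charts of Lemma S4. Each occupied slot gives an accessible point of $Z$, with $\lambda=0$ and $u=v=0$. A semialgebraic gate selects the first box that contains it.

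Run each chart's program at the nearest point of its box. Multiply by the selector and the occupation flag, and add the results. By Steps 1 and 2, a $k$-network returns all the $\psi_j$ within $2^{-k}$ in $\mathbb A$, with probability at least $1-2^{-k}$.

**Step 4: amplitudes.** Rescale so that $0\le\rho\le1$. Start from $a=b=\rho$ and apply the pointwise Newton-Schulz iteration

$$(a,b)\longmapsto\Big(a\,\frac{3-b}2,\ b\,\frac{(3-b)^2}4\Big).$$

Then $a=w\sqrt\rho$, where $w=\sqrt b\in[0,1]$ evolves by $w\mapsto w(3-w^2)/2$.

While $w\le1/2$, it grows by a factor of at least $11/8$. Afterwards $1-w$ is multiplied by at most $5/8$ in each step. Thus $O(k)$ steps give $|a-\sqrt\rho|\le2^{-k}$ wherever $\sqrt\rho\ge2^{-k}$. Elsewhere the same bound holds because $0\le a\le\sqrt\rho$.

The argument of Step 1, in the supremum norm, implements this iteration from $O(k)$ bits of $\rho$. Taking $k=\lceil\log_2(1/\varepsilon)\rceil+O(1)$ proves part 2.

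**Step 5: grids.** Functions on an $M\times M$ grid form a Banach algebra under the $\ell^1$ norm of their discrete Fourier coefficients. Sampling is an algebra homomorphism from $\mathbb A$ of norm one. It commutes with our multipliers on trigonometric polynomials of degree less than $M/2$.

The exact programs have degree $O(k)$, so they run unchanged when $M\ge Ck$. The error estimates of Step 1 hold in the grid algebra with the same constants. The Fourier coefficients of the pump acquire an aliasing error $O(e^{-M/2})$, because $P_\theta$ is bounded in $\mathbb A_1$. This is below the required precision when $C$ is large. All other operations are pointwise, which proves part 3. ∎

## S6 Proof of Theorem 2

Put $b=RP/\Gamma$, so that $g\le b-\gamma$. In this section all norms are $L^2$ norms. We use a virial multiplier of Morawetz type.

**Lemma S6 (High frequencies see net loss).** *Assume (5) and fix $B>0$. There are $c_0,\omega_0>0$ with the following property. If $w\in H^2$, $\kappa\ge0$, $\omega\ge\omega_0$ and*

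$$\|(-\Delta+\kappa|w|^2-\omega)w\|\le B\|w\|,$$

*then $\int(b-\gamma)|w|^2\le-c_0\|w\|^2$.*

*Proof.* Rescaling $\kappa$, assume $\|w\|=1$. Put $e=\kappa|w|^4$ and $T_j=|\partial_jw|^2+e/4$. Then

$$T_1+T_2\le|\nabla w|^2+e\le2(T_1+T_2).\tag{S5}$$

Test the equation against $\chi\bar w$, with $\chi$ smooth and real, and take the real part. This gives

$$\int\chi\,(|\nabla w|^2+e)=\omega\int\chi|w|^2+O(\|\chi\|_{C^2}).\tag{S6}$$

In particular, $\|\nabla w\|=O(\sqrt\omega)$ and $\int(T_1+T_2)\ge\omega/2-O(1)$.

For a smooth real periodic $X(x_j)$, test against $X\partial_j\bar w+\frac12X'\bar w$ and take the real part. The term containing $\omega$ vanishes, and integration by parts gives

$$\int X'T_j=\frac14\int X'''|w|^2+O(\sqrt\omega)=O(\sqrt\omega).\tag{S7}$$

By (5), there are smooth periodic functions $X_j(x_j)$ and $c>0$ with $2b-\gamma<X_j'-c$ for $j=1,2$. To obtain them, take a smooth strict majorant of each integrand in (5) with negative mean, and subtract that mean. By compactness, finitely many choices serve all $\theta\in\Theta$.

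Since $b,\gamma\ge0$, equations (S5)–(S7) give

$$\omega\int(b-\gamma)|w|^2\le\int(2b-\gamma)(T_1+T_2)+O(1)\le-\frac{c\,\omega}2+O(\sqrt\omega).$$

This proves the lemma. ∎

For a nonzero steady state, $V$ and $g$ are bounded because $0\le n\le P/\Gamma$. Also $0=\int g\rho\le\int(b-\gamma)\rho$. Lemma S6 with $w=\psi$ and $\kappa=\alpha$ therefore forces $\mu<\omega_0$. By (S4), $\mu\ge0$. The estimates following (S4) then bound all steady states in $L^\infty$.

Now consider a mode with $\lambda=a-i\omega$ and $a\ge0$. The symmetry $(u,v,\xi,\lambda)\mapsto(\bar v,\bar u,\bar\xi,\bar\lambda)$ lets us assume $\omega\ge0$. The last equation in (4) gives

$$\|\xi\|\le C\,\frac{\|u\|+\|v\|}{|\lambda+\Gamma|}.$$

Testing the first two equations against $\bar u$ and $\bar v$ and taking imaginary parts gives $a\le C$.

The second equation now gives $\|(-\Delta+\omega)v\|\le C(\|u\|+\|v\|)$. For large $\omega$, it follows that $\|v\|+\|\xi\|\le C\|u\|/\omega$, and so $u\ne0$. The first equation gives $\|(-\Delta-\omega)u\|\le C\|u\|$, so Lemma S6 applies with $\kappa=0$. The imaginary part of the first tested equation yields

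$$a\|u\|^2=\frac12\int g|u|^2+O(\omega^{-1})\|u\|^2\le\Big(-\frac{c_0}2+O(\omega^{-1})\Big)\|u\|^2.$$

For large $\omega$ this contradicts $a\ge0$. Hence $\lambda$ is bounded, and a sufficiently large finite window gives the same catalogue as $\Omega=\infty$. ∎

## S7 Proof of Theorem 3

Put $\delta=\gamma-RP/\Gamma$. For a suitable constant $C_1$ and all small $\varepsilon$, the event $0<\delta<C_1\varepsilon$ has probability greater than $\varepsilon$. On this event, every steady state has $g\le-\delta<0$ and $\int g\rho=0$. So the vacuum is the only steady state.

The solution stays spatially constant, with $0\le\mathcal N\le P/\Gamma$. Put $\rho=|\Psi|^2$ and $d=P/\Gamma-\mathcal N$. Then

$$(\log\rho)'=-\delta-Rd,\qquad d'=-\Gamma d+R\mathcal N\rho .$$

The function $y=e^{Rd/\Gamma}/\rho$ therefore satisfies

$$y'=\delta y+\frac{R^2\mathcal N}{\Gamma}e^{Rd/\Gamma}\le\delta y+\frac{R\gamma}\Gamma e^{\gamma/\Gamma}.$$

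Hence $y(t)\le Ce^{\delta t}(1+t)$. For $t\le1/\varepsilon$ this gives $\rho(t)\ge1/y(t)\ge c\varepsilon$, which exceeds $\varepsilon^2$ when $\varepsilon$ is small. ∎

## S8 Proof of Theorem 4

The loss is bounded because the outputs are clipped. By Theorem 1, some network in the class has risk $O(1/N_s)$.

The class has $O(\log^3N_s)$ parameters and $O(\log N_s)$ layers. Each layer has $L^2$ Lipschitz constant $N_s^{O(1)}$. The loss is thus Lipschitz in the parameters with constant $\exp(O(\log^2N_s))$, uniformly in $\theta$. So the losses have a uniform $1/N_s$-net of cardinality $\exp(O(\log^5N_s))$.

Apply the multiplicative Chernoff bounds to this net and take a union bound. With probability at least $1-\beta$, the true risk $\mathcal E$ and the empirical risk $\widehat{\mathcal E}$ of every network in the class satisfy

$$\mathcal E\le2\widehat{\mathcal E}+r,\qquad\widehat{\mathcal E}\le2\mathcal E+r,\qquad r=C\,\frac{\log^5N_s+\log(1/\beta)}{N_s}.$$

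Comparing the empirical minimiser with the network from Theorem 1 gives $\mathcal E(\widehat{\mathcal G})\le O(1/N_s)+3r$. ∎
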